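\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{remas}[theo]{Remarks}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\G}{{\bf G}_m}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Hbar}{\overline H{}^3_{\rm nr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cor}{Cor}

\title{Unramified cohomology and retract rationality of tori}
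\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}

\noindent{\small{\bf Abstract.} We prove that a torus over an arbitrary field is retract rational if and only if its third unramified cohomology group is trivial over every extension of the base field. The same holds for principal homogeneous spaces under tori. The corresponding statement for the Brauer group has long been known to be false. The proof rests on a formula for the order of the cup-product of a universal torsor with a generic torsor under the dual torus. In characteristic zero we show moreover that it is enough to consider function fields of surfaces.}\bigskip

\section{Introduction}

An integral variety $X$ over a field $k$ is {\em retract rational} if its identity map factors, as a rational map, through an affine space \cite{saltman}. The unramified cohomology of such a variety is {\em universally trivial}: for every field $L\supset k$ the maps $H^i(L,\Q/\Z(j))\to H^i_\nr(L(X),\Q/\Z(j))$ are bijective. This paper is concerned with the converse. Merkurjev \cite{merk} has shown that a smooth proper variety all of whose unramified invariants are universally trivial has universally trivial Chow group of zero-cycles. However, his theorem requires invariants with values in arbitrary cycle modules, and the module that does the work is built from the variety itself. The theorem does not say whether Galois cohomology suffices, let alone in which degrees.

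Tori provide the basic test case. Let $T$ be a $k$-torus, and let $M$ be the geometric Picard group of a smooth compactification of $T$. By a theorem of Saltman \cite{saltman}, the torus is retract rational exactly when $M$ is a direct summand of a permutation lattice. The unramified Brauer group only sees the groups $H^1(L,M)$, and it has been known since the work of Colliot-Th\'el\`ene and Sansuc \cite{requ} that these may all vanish for a torus which is not retract rational (see Example \ref{q8}). In degree 3, Blinstein and Merkurjev \cite{bm} have placed the unramified cohomology of a torus in an exact sequence, and further computations are due to Long and Wei \cite{lw} and to Demarche and Long \cite{dl}. To our knowledge it has remained undecided whether a torus with universally trivial unramified cohomology must be retract rational. Our first result says that it must, and that degree 3 is enough.

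\begin{theo}\label{intro1} {\rm (= Theorem \ref{main})}
Let $k$ be a field, and let $E$ be a principal homogeneous space under a $k$-torus. Then $E$ is retract rational if and only if the map
$$
H^3(L,\Q/\Z(2))\to H^3_\nr(L(E),\Q/\Z(2))
$$
is bijective for every field $L\supset k$.
\end{theo}

The theorem comes from a quantitative statement which has nothing to do with group structures. For a Galois lattice $M$, let $e(M)$ be the least integer $n>0$ such that multiplication by $n$ on $M$ factors through a permutation lattice. Thus $e(M)=1$ means that $M$ is a direct summand of a permutation lattice.

\begin{theo}\label{intro2} {\rm (= Theorem \ref{order})}
Let $X$ be a smooth proper geometrically integral $k$-variety with a rational point, and assume that its geometric Picard group $M$ is free of finite rank. There are a $k$-torus $Q$, with function field $L$, and a class in $H^3_\nr(L(X),\Q/\Z(2))$ whose order modulo $H^3(L,\Q/\Z(2))$ is exactly $e(M)$.
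\end{theo}

The dimension of $Q$ depends on $M$. In the last section we show that for tori of characteristic zero one can do with fields of transcendence degree 2.

\begin{theo}\label{intro3} {\rm (= Corollary \ref{corsurf})}
For a torus $T$ over a field $k$ of characteristic $0$ the following are equivalent:
\begin{itemize}
\item[(i)] $T$ is retract rational;
\item[(ii)] $H^3_\nr(L(T),\Q/\Z(2))=H^3(L,\Q/\Z(2))$ whenever $L$ is the function field of a smooth projective geometrically integral $k$-surface;
\item[(iii)] $R$-equivalence is trivial on $T(L)$ for all such $L$.
\end{itemize}
\end{theo}

Let us say what is borrowed and what is new. Denote by $S$ the torus with character group $M$, and by $S'$ its dual. Cup-product with a universal torsor sends $H^1(L,S')$ to $H^3_\nr(L(T),\Q/\Z(2))$. This map was constructed by Blinstein and Merkurjev \cite{bm} and by Harari, Scheiderer and Szamuely \cite{hss}. According to \cite{bm} its kernel is the torsion in the Chow group $\CH^2(BS)$ of the classifying space, and Scavia \cite{scaviators} has found tori for which this torsion is nonzero. Our contribution is a nonvanishing criterion for the cup-product (Proposition \ref{key}), together with the consequences stated above. The criterion is proven by a calculation with second Chern classes. It is a relative version of the one by which the image of $\CH^2(BS)$ in $\Sym^2M$ is determined in \cite{bm}.

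\bigskip

\noindent{\bf Notation and conventions.} We fix a separable closure $k_s$ of $k$, with Galois group $\Gamma$, and write $X_s$ for the base change to $k_s$ of a $k$-variety $X$. The geometric Picard group of $X$ is $\Pic X_s$. Cohomology of schemes is \'etale cohomology.\smallskip

\noindent{\em Lattices.} A {\em lattice} is a free abelian group $M$ of finite rank with a continuous action of $\Gamma$. Its dual is $M^\vee=\Hom(M,\Z)$. It is a {\em permutation} lattice if $\Gamma$ permutes a basis, and it is {\em invertible} if it is a direct summand of a permutation lattice. It is {\em coflasque} if $H^1(H,M)=0$ for all open subgroups $H\subset\Gamma$, and {\em flasque} if $M^\vee$ is coflasque. Maps and factorizations of $\Gamma$-modules are always equivariant.\smallskip

\noindent{\em Tori.} The character lattice of a torus $S$ is written $\widehat S$. The {\em dual torus} $S'$ has character lattice $\widehat S^\vee$. A torus $P$ is {\em quasi-trivial} if $\widehat P$ is a permutation lattice. In that case $P$ is a rational variety and $H^1(F,P)=0$ for all fields $F\supset k$. The {\em type} of a class $y\in H^1(X,S)$ is the map $\widehat S\to\Pic X_s$ which sends a character $\chi$ to $\chi_*(y_s)$. It depends additively on $y$.\smallskip

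\noindent{\em Unramified cohomology.} For a field $F$ we abbreviate $H^3(F,\Q/\Z(2))$ to $H^3(F)$. In characteristic $p>0$ the $p$-primary part is defined with logarithmic de Rham--Witt sheaves, as in \cite{bm}. For an integral $F$-variety $X$ the group $H^3_\nr(F(X))$ consists of the classes in $H^3(F(X))$ that extend to every discrete valuation ring of $F(X)$ containing $F$. Its quotient by the image of $H^3(F)$ is denoted by $\Hbar(F(X))$.

\section{Cycles and cup-products: reminders and complements}

This section collects the known results on which our argument is based. Let $\Z(i)$ be the \'etale motivic complex of weight $i$. Recall that $\Z(1)\cong\G[-1]$, and that $H^4(F,\Z(2))\cong H^3(F)$ for every field $F$.

\begin{prop}\label{kahn}
For a smooth integral variety $X$ over a field $F$ there is an exact sequence
$$
0\to\CH^2(X)\stackrel{\cl}\longrightarrow H^4(X,\Z(2))\to H^3(F(X)),
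$$
in which the last map is restriction to the generic point. If $X$ is proper, the image of this map is contained in $H^3_\nr(F(X))$.
\end{prop}

\begin{proof}
See \cite{kahn96}, Theorem 1.1 and \cite{kahn12}, Proposition 2.9.
\end{proof}

The map $\cl$ is induced by the change of topology from Zariski to \'etale. It therefore commutes with flat pullback, and it sends the product of two divisor classes to the cup-product of their classes in $H^2(X,\Z(1))=\Pic X$.

\begin{lem}\label{const} Let $F$ be a field.

\noindent $a)$ The map $H^3(F)\to H^3_\nr(F(t_1,\dots,t_n))$ is bijective.

\noindent $b)$ Let $X$ be a smooth integral $F$-variety, and let $x\in X(F)$. If $\alpha\in H^4(X,\Z(2))$ and $\gamma\in H^3(F)$ have the same image in $H^3(F(X))$, then $\gamma=x^*\alpha$. In particular $H^3(F)\to H^3(F(X))$ is injective.
\end{lem}

\begin{proof}
For $a)$ see \cite{bm}, \S 5. In $b)$, Proposition \ref{kahn} gives $\alpha-\gamma=\cl(z)$ for some $z\in\CH^2(X)$. By the moving lemma $z$ vanishes on an open neighbourhood of $x$. Hence so does $\alpha-\gamma$.
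\end{proof}

Now let $S$ be a $k$-torus. As \'etale sheaves, $S=\widehat S^\vee\otimes\G$ and $S'=\widehat S\otimes\G$. Following \cite{hs} and \cite{hss}, we combine the duality between the two lattices with the product $\Z(1)\otimes^{\bf L}\Z(1)\to\Z(2)$. For every smooth $k$-variety $X$ this gives a pairing
$$
H^1(X,S')\times H^1(X,S)\to H^4(X,\Z(2)).
$$
Given two smooth geometrically integral varieties $X$, $Y$ and classes $y\in H^1(X,S')$, $g\in H^1(Y,S)$, we write $y\cup g\in H^4(X\times Y,\Z(2))$ for the product of their pullbacks. Its restriction to the generic point will be denoted by
$$
\langle y,g\rangle\in H^3(k(X\times Y)).
$$
Over $k_s$ the product is easy to describe. Let $\lambda$ and $\mu$ be the types of $y$ and $g$, let $(m_i)$ be a basis of $\widehat S$, and let $(m_i^\vee)$ be the dual basis. Then
\begin{equation}\label{split}
(y\cup g)_s=\pm\,\cl\Big(\sum_i\lambda(m_i^\vee)\times\mu(m_i)\Big),
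\end{equation}
where the sign depends only on conventions.

We finish with the invariant $e(M)$ of the introduction. The maps $M\to N$ that factor through a permutation lattice form a subgroup of $\Hom_\Gamma(M,N)$. So multiplication by $n$ on $M$ has such a factorization if and only if $e(M)$ divides $n$.

\begin{lem}\label{eM}
Let $M$ be a lattice on which $\Gamma$ acts through a finite quotient $G$.

\noindent $a)$ The integer $e(M)$ exists and divides $|G|$. It equals $1$ if and only if $M$ is invertible.

\noindent $b)$ We have $e(M^\vee)=e(M)=e(M\oplus N)$ for every permutation lattice $N$.

\noindent $c)$ If $\widehat S=M$, then $e(M)$ annihilates $H^1(F,S)$ for every field $F\supset k$.
\end{lem}

\begin{proof}
Multiplication by $|G|$ factors through $\Z[G]\otimes M$, which is a free $\Z[G]$-module. The rest of $a)$ holds by definition. Statement $b)$ follows because permutation lattices are stable under duals and direct sums. Finally, multiplication by $e(M)$ on $S$ factors through a quasi-trivial torus, whence $c)$.
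\end{proof}

\section{Cup-products with a generic torsor}

Every $k$-torus $S$ fits in an exact sequence of tori
\begin{equation}\label{gen}
1\to S\to P\to Q\to 1
\end{equation}
with $P$ quasi-trivial. The following proposition is the main step of the paper.

\begin{prop}\label{key}
Let $g\in H^1(Q,S)$ be the class of the torsor $P\to Q$ in $(\ref{gen})$. Let $X$ be a smooth geometrically integral $k$-variety, and let $y\in H^1(X,S')$. If $\langle y,g\rangle=0$, then the type $\lambda:\widehat S^\vee\to\Pic X_s$ of $y$ factors through a permutation lattice.
\end{prop}

For the proof we replace $Q$ by a better approximation to the classifying space of $S$. Choose an embedding $S\subset\GL_n$, and let $S$ act by left multiplication on the space $V$ of $n\times(n+2)$ matrices. The matrices of rank $n$ form an open subset $U\subset V$ whose complement has codimension 3. As $U$ is a Zariski locally trivial $\GL_n$-torsor over a Grassmannian, the quotient $B=U/S$ exists as a smooth geometrically integral variety, and $U\to B$ is an $S$-torsor. Let $b\in H^1(B,S)$ be its class. For $m\in\widehat S$ let ${\mathcal L}_m$ be the line bundle on $B_s$ with class $m_*(b_s)$.

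For $i\leq 2$ the group $\CH^i(X_s\times B_s)$ is by definition the equivariant Chow group of $X_s$ for the trivial action of the split torus $S_s$. It may also be computed with a product of projective spaces in place of $B_s$ (\cite{eg}, \S\S 2.2 and 3.2). The projective bundle formula therefore gives decompositions
\begin{align}
\CH^1(X_s\times B_s)&=\Pic X_s\oplus\widehat S,\label{ch1}\\
\CH^2(X_s\times B_s)&=\CH^2(X_s)\oplus(\Pic X_s\otimes\widehat S)\oplus\Sym^2\widehat S,\label{ch2}
\end{align}
in which $m\in\widehat S$ stands for $c_1({\mathcal L}_m)$. Let
$$
\pi:\CH^2(X_s\times B_s)\to\Pic X_s\otimes\widehat S=\Hom(\widehat S^\vee,\Pic X_s)
$$
be the projection to the middle summand.

\begin{lem}\label{chern}
For every $z\in\CH^2(X\times B)$ the map $\pi(z_s):\widehat S^\vee\to\Pic X_s$ factors through a permutation lattice.
\end{lem}

\begin{proof}
Write $z=\sum n_j[Z_j]$, and put $\xi=\sum n_j[\calo_{Z_j}]\in K_0(X\times B)$. By the Riemann--Roch theorem without denominators (\cite{fulton}, \S 15.3) we have
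\begin{equation}\label{rr}
c_1(\xi)=0,\qquad c_2(\xi)=-z.
\end{equation}
Let $S$ act trivially on $X$, and consider the Grothendieck groups of equivariant coherent sheaves
$$
G_0^S(X)\to G_0^S(X\times V)\to G_0^S(X\times U)=K_0(X\times B).
$$
The first map is bijective by homotopy invariance and the second is surjective by localization (\cite{thomason}, Theorems 4.1 and 2.7). Hence $\xi$ comes from an integral linear combination of $S$-equivariant coherent sheaves on $X$.

Over $k_s$ such a sheaf is the direct sum of finitely many weight sheaves, indexed by characters of $S$. As the sheaf is defined over $k$, an element $\sigma\in\Gamma$ carries the summand of weight $m$ to the summand of weight $\sigma m$. We thus obtain a finite $\Gamma$-stable subset $\Phi\subset\widehat S$ and classes $\xi_m\in K_0(X_s)$ for $m\in\Phi$ such that
$$
\xi_s=\sum_{m\in\Phi}\xi_m\boxtimes{\mathcal L}_m,\qquad \sigma(\xi_m)=\xi_{\sigma m}.
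$$
Let $r_m$ be the rank of $\xi_m$, and put $d_m=c_1(\xi_m)$. In terms of (\ref{ch1}) and (\ref{ch2}) we have
\begin{align*}
c_1(\xi_m\boxtimes{\mathcal L}_m)&=d_m+r_m m,\\
c_2(\xi_m\boxtimes{\mathcal L}_m)&=c_2(\xi_m)+(r_m-1)\,d_m\otimes m+\binom{r_m}{2}m^2.
\end{align*}
The Whitney formula now gives
\begin{align*}
\pi(c_2(\xi_s))&=\sum_{m}(r_m-1)\,d_m\otimes m+\sum_{m}\sum_{m'\neq m}r_{m'}\,d_m\otimes m'\\
&=\Big(\sum_m d_m\Big)\otimes\Big(\sum_{m'}r_{m'}m'\Big)-\sum_m d_m\otimes m.
\end{align*}
The first equality in (\ref{rr}) shows that $\sum d_m=0$. The second then yields
$$
\pi(z_s)=\sum_{m\in\Phi}d_m\otimes m.
$$
In other words, $\pi(z_s)$ is the composite of the two maps
$$
\widehat S^\vee\to\Z[\Phi],\quad \chi\mapsto\sum_{m\in\Phi}\chi(m)[m],\qquad\qquad \Z[\Phi]\to\Pic X_s,\quad [m]\mapsto d_m.
$$
Both are $\Gamma$-equivariant, and $\Z[\Phi]$ is a permutation lattice.
\end{proof}

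\begin{proof}[Proof of Proposition \ref{key}]
We first check that $\langle y,b\rangle=0$. Let $C=(U\times P)/S$ be the quotient by the diagonal action. It is a dense open subset of a vector bundle over $Q$, and it is also a $P$-torsor over $B$. The classes $g$ and $b$ have the same pullback to $C$, namely the class of $U\times P\to C$. Hence $\langle y,b\rangle$ vanishes over $k(X\times C)$. Since $P$ is quasi-trivial, the torsor $C\to B$ is generically trivial, and $k(X\times C)$ is purely transcendental over $k(X\times B)$. The claim follows from Lemma \ref{const} $a)$.

By Proposition \ref{kahn} we may now write $y\cup b=\cl(z)$ with $z\in\CH^2(X\times B)$. The same proposition shows that $\cl$ is injective on $\CH^2(X_s\times B_s)$, so formula (\ref{split}) gives
$$
z_s=\pm\sum_i\lambda(m_i^\vee)\times c_1({\mathcal L}_{m_i}).
$$
This means that $\pi(z_s)=\pm\lambda$, and Lemma \ref{chern} concludes the proof.
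\end{proof}

We apply the proposition to universal torsors. Let $X$ be a smooth proper geometrically integral $k$-variety with a point $x\in X(k)$, and assume that $M=\Pic X_s$ is a lattice. Let $S$ be the torus with $\widehat S=M$. There is a class $y\in H^1(X,S)$ whose type is the identity of $M$ and which satisfies $x^*y=0$ (\cite{descente}, \S 2). Choose an exact sequence
\begin{equation}\label{gendual}
1\to S'\to P_1\to Q\to 1
\end{equation}
with $P_1$ quasi-trivial. Let $g\in H^1(Q,S')$ be the class of $P_1\to Q$, and put $L=k(Q)$.

\begin{theo}\label{order}
The class $c=\langle y,g\rangle$ belongs to $H^3_\nr(L(X))$. Both $c$ and its image in $\Hbar(L(X))$ have order $e(M)$.
\end{theo}

\begin{proof}
Let $\alpha\in H^4(X_L,\Z(2))$ be the restriction of $y\cup g$. Its generic value is $c$, which is therefore unramified by Proposition \ref{kahn}. By Lemma \ref{eM} $c)$ the integer $e(M)$ annihilates the image of $y$ in $H^1(k(X),S)$, so $e(M)c=0$.

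Conversely, assume that $nc$ comes from $\gamma\in H^3(L)$. Since $x^*y=0$, Lemma \ref{const} $b)$ gives $\gamma=n\,x^*\alpha=0$. Thus $\langle ny,g\rangle=0$. The type of $ny$ is multiplication by $n$ on $M$. By Proposition \ref{key}, applied with $S'$ in place of $S$, it factors through a permutation lattice. Hence $e(M)$ divides $n$.
\end{proof}

\begin{cor}
For $X$ as above, if $\Hbar(L(X))=0$ for all fields $L\supset k$, then $\Pic X_s$ is invertible.\qed
\end{cor}

\section{A criterion for retract rationality of tori}\label{tori}

Let $T$ be a $k$-torus. Choose a smooth projective compactification $T^c$ of $T$, which exists in every characteristic \cite{cths}. The group $M=\Pic T^c_s$ is a flasque lattice, and the divisors at infinity give rise to a flasque resolution
\begin{equation}\label{flasque}
1\to S\to P\to T\to 1
\end{equation}
with $\widehat S=M$ and $P$ quasi-trivial. Up to permutation summands, the flasque lattice in such a resolution depends only on $T$ (see \cite{requ} for these facts). By Lemma \ref{eM} $b)$ we may therefore set
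$$
e(T):=e(M).
$$
Saltman's criterion (\cite{saltman}, Theorem 3.14; see also \cite{flasq}, Proposition 7.4) states that $T$ is retract rational if and only if $M$ is invertible, that is, if and only if $e(T)=1$.

We first treat one prime at a time.

\begin{prop}\label{ell}
For a prime number $\ell$ the following are equivalent:
\begin{itemize}
\item[(i)] $\ell$ does not divide $e(T)$;
\item[(ii)] $\Hbar(L(T))$ has no $\ell$-torsion for any field $L\supset k$;
\item[(iii)] $\Hbar(L(T))$ has no $\ell$-torsion for $L=k(Q)$, with $Q$ as in $(\ref{gendual})$.
\end{itemize}
\end{prop}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{order} applied to $T^c$.

Assume (i), and put $F=L(T)$. The generic fibre $Y$ of $P_L\to T_L$ is an $S$-torsor over $F$, with function field $L(P)$. Let $F_\ell$ be the fixed field of a pro-$\ell$ Sylow subgroup of the absolute Galois group of $F$. The group $H^1(F_\ell,S)$ is $\ell$-primary and is annihilated by $e(T)$, hence it is zero. So $Y$ has a point over a finite separable extension of $F$ of degree prime to $\ell$. By Lemma \ref{const} $b)$ and corestriction, the map $H^3(L(T))\to H^3(L(P))$ is injective on $\ell$-primary parts.

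Now let $c$ be an $\ell$-primary class in $H^3_\nr(L(T))$. Its image in $H^3(L(P))$ is unramified. As $P$ is rational, this image comes from an $\ell$-primary class $\gamma\in H^3(L)$ by Lemma \ref{const} $a)$. By the injectivity just proven, $c$ is the image of $\gamma$. Since $H^3_\nr(L(T))$ is a torsion group, this proves (ii).
\end{proof}

We can now prove the first theorem of the introduction.

\begin{theo}\label{main}
Let $E$ be a principal homogeneous space under a $k$-torus $T$. Then $E$ is retract rational if and only if $H^3(L)\to H^3_\nr(L(E))$ is bijective for every field $L\supset k$.
\end{theo}

\begin{proof}
Suppose that $E$ is retract rational. Then $E(k)\neq\emptyset$: for infinite $k$ this is clear from the definition, and for finite $k$ it is Lang's theorem. So $E\cong T$ and $e(T)=1$. The maps in the statement are surjective by Proposition \ref{ell} and injective by Lemma \ref{const} $b)$.

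Conversely, suppose that these maps are bijective. Over $K=k(E)$ we have $E_K\cong T_K$, so $e(T_K)=1$ by Proposition \ref{ell}. Since $k$ is algebraically closed in $K$, the absolute Galois groups of $k$ and $K$ have the same image in the automorphism group of $M$. Hence $M$ is invertible over $k$, and $T$ is retract rational.

It remains to show that $E$ has a rational point. We claim that $\Br k'\to\Br k'(E)$ is injective for every finite separable extension $k'$ of $k$. Let $\beta$ be in the kernel, and put $L=k'((t))$. The class $\beta\cup(t)\in H^3(L)$ vanishes over $L(E)$, so it is zero by assumption. But the map $\Br k'\to H^3(L)$ given by cup-product with $(t)$ is injective, as one sees by taking the residue (for the $p$-primary part in characteristic $p$, see \cite{kato}). Thus $\beta=0$, as claimed.

As $M$ is invertible, $S$ is a direct factor of a quasi-trivial torus $\prod_i{\bf R}_{k_i|k}\G$. Together with (\ref{flasque}) this gives injections
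$$
H^1(k,T)\hookrightarrow H^2(k,S)\hookrightarrow\bigoplus_i\Br k_i,
$$
which are compatible with extension of the base field. The class of $E$ vanishes over $k(E)$, so its component in $\Br k_i$ vanishes over $k_i(E)$. By the claim every component is zero. Therefore $E\cong T$.
\end{proof}

To close the section, we compute the order of the class in Theorem \ref{order} for a classical family of tori.

\begin{prop}\label{normone}
Let $K|k$ be a finite Galois extension with group $G$, and let $T={\bf R}^1_{K|k}\G$ be its norm one torus. Then $e(T)=|G|/\exp(G)$, where $\exp(G)$ is the exponent of $G$.
\end{prop}

\begin{proof}
The lattice $\widehat T$ is dual to the augmentation ideal of $\Z[G]$. Dualizing a surjection from a free module onto this ideal, we obtain an exact sequence of lattices
$$
0\to\Z\to\Z[G]\to\Z[G]^r\to N\to 0
$$
in which the image of the middle map is $\widehat T$. For every subgroup $H\subset G$ it gives isomorphisms of Tate cohomology groups
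\begin{equation}\label{shift}
\widehat H^i(H,N)\cong\widehat H^{i+2}(H,\Z),\qquad \widehat H^i(H,N^\vee)\cong\widehat H^{i-2}(H,\Z).
\end{equation}
In particular $N$ is flasque, so $e(T)=e(N)$. In the same way $\widehat H^0(G,N\otimes N^\vee)$ is isomorphic to $\widehat H^0(G,\Z)=\Z/|G|$, with the identity of $N$ corresponding to $1$. This group is the quotient of $\Hom_G(N,N)$ by the maps that factor through a free $\Z[G]$-module.

A map from $N$ to a permutation lattice lands in the invariants under $\Gal(k_s|K)$, and these form a permutation $G$-lattice. So it suffices to consider factorizations through the lattices $\Z[G/H]$. The endomorphisms that factor through $\Z[G/H]$ are those of the form $\Cor_H^G(u\otimes v)$ with $u\in N^H$ and $v\in(N^\vee)^H$. Under (\ref{shift}) the class of $u$ is an arbitrary character $\chi\in\Hom(H,\Q/\Z)$, and the class of $v$ is an arbitrary element $h\in H^{\rm ab}$. Their cup-product in $\Z/|H|$ is $\pm|H|\chi(h)$, and its corestriction to $\Z/|G|$ is $\pm|G|\chi(h)$.

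The order of $\chi(h)$ divides $\exp(G)$. Taking $H$ cyclic, we see that the order of every element of $G$ occurs. So the classes $|G|\chi(h)$ generate the subgroup of order $\exp(G)$ in $\Z/|G|$, and the proposition follows.
\end{proof}

\begin{exa}\label{q8}
Let $G$ be the quaternion group of order 8. We have $H^3(H,\Z)=0$ for every subgroup $H$, so $N$ is coflasque by (\ref{shift}). Consequently the unramified Brauer group of $T$ is universally trivial. This is the example of \cite{requ} mentioned in the introduction. On the other hand $e(T)=2$, and Theorem \ref{order} gives a class of order 2 in $\Hbar(L(T))$. Thus the degree in Theorem \ref{main} cannot be lowered.
\end{exa}

\section{Function fields of surfaces}

In this section $k$ has characteristic 0. We keep the notation $T$, $T^c$, $S$ and $P$ of Section \ref{tori}. Sequence (\ref{flasque}) is itself of the form (\ref{gen}). We may therefore use Proposition \ref{key} a second time, with $T$ in the role of $Q$ and with a variety of our choice in the role of $X$. This leads to the following result.

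\begin{theo}\label{surf}
Let $T$ be a $k$-torus, and let $n\geq 1$. There is a smooth projective geometrically integral $k$-surface, with function field $L$, such that each of the groups $\Hbar(L(T))$ and $T(L)/R$ contains a subgroup isomorphic to $(\Z/e(T))^n$.
\end{theo}

The surface is provided by the next proposition, which follows the pattern of the Godeaux--Serre construction.

\begin{prop}\label{pic}
Let $D$ be a $k$-torus. There are a smooth projective geometrically integral $k$-surface $Z$ and a class in $H^1(Z,D)$ whose type $\widehat D\to\Pic Z_s$ is a split injection of $\Gamma$-modules.
\end{prop}

The proof uses two results from the literature. The first is the Lefschetz theorem of Ravindra and Srinivas (\cite{rs}, Theorem 1). It states that if $Y$ is a normal projective variety of dimension at least 4 over an algebraically closed field of characteristic 0, then the restriction map of class groups $\Cl Y\to\Cl Y'$ is bijective for all $Y'$ in a dense open set of hyperplane sections. The second is Andr\'e's specialization theorem (\cite{andre}, Th\'eor\`eme 5.2; see also \cite{mp}, \S 8). It implies that for a smooth projective family over a dense open subset of $\PP^N_{k_0}$, with $k_0$ finitely generated over $\Q$, there is a $k_0$-point whose fibre has the same geometric Picard number as the generic fibre. Indeed, the $k_0$-points where this fails lie in a thin set, and $k_0$ is Hilbertian.

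\begin{proof}[Proof of Proposition \ref{pic}]
We may assume that $d=\dim D$ is positive. Choose a finite $\Gamma$-stable generating set $\Phi$ of $\widehat D$ with $0\in\Phi$ and $\Phi=-\Phi$. Let $V$ be a representation of $D$ over $k$ whose weights are the elements of $\Phi$, each with multiplicity $d+4$. Let $W\subset\PP(V)$ be the open subset where no weight component vanishes. It is defined over $k$, and its complement has codimension $d+4$.

The torus $D$ acts on $W$ with trivial stabilizers, because $\Phi$ contains 0 and generates $\widehat D$. The points of $W$ are stable for the natural linearization of $\calo(1)$, because 0 is an interior point of the convex hull of $\Phi$. Let $Y$ be the quotient of the semistable locus of $\PP(V)$ by $D$. It is a normal projective geometrically integral variety of dimension $\dim\PP(V)-d\geq 4$. The image $Y^0$ of $W$ is a smooth open subset of $Y$, and $W\to Y^0$ is a $D$-torsor. Moreover
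$$
\dim(Y\setminus Y^0)\leq\dim\PP(V)-(d+4)=\dim Y-4.
$$
Writing $\Pic^D$ for the group of $D$-linearized line bundles, we get isomorphisms of $\Gamma$-modules
$$
\Cl Y_s\cong\Pic Y^0_s\cong\Pic^D W_s\cong\Pic^D\PP(V)_s\cong\widehat D\oplus\Z.
$$
Here $\Z$ is generated by $\calo(1)$ with its natural linearization. Up to sign, the type of $W\to Y^0$ is the inclusion of the first summand.

Embed $Y$ in a projective space, and cut it successively by general hyperplanes defined over $k$ until a threefold $Y_3$ is reached. This is possible because $k$ is infinite. By the Bertini theorems the intermediate sections are normal, and $Y_3$ is a smooth geometrically integral subvariety of $Y^0$. The theorem of Ravindra and Srinivas shows that $\Pic Y^0_s\to\Pic Y_{3,s}$ is bijective.

It remains to find a smooth surface $Z\subset Y_3$ over $k$ such that $\Pic Y_{3,s}\to\Pic Z_s$ is bijective. The threefold $Y_3$ and its projective embedding descend to a finitely generated subfield $k_0\subset k$, whose algebraic closure we embed in $\C$. We have $H^1(Y_3,\calo)=0$, since $\Pic Y_{3,s}$ is finitely generated. The same vanishing holds for smooth ample surfaces in $Y_3$. So the geometric Picard groups of all these varieties are equal to their N\'eron--Severi groups, and may be computed over $\C$.

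Consider the family of smooth hypersurface sections of $Y_3$ of a fixed large degree. By the Noether--Lefschetz theorem (\cite{voisin}, Theorem 3.33), its generic fibre has the same geometric Picard number as $Y_3$. By Andr\'e's theorem this is also true for some member $Z$ defined over $k_0$. The Lefschetz hyperplane theorem shows that $Z$ is geometrically connected and that $H^2(Y_3(\C),\Z)\to H^2(Z(\C),\Z)$ is injective with torsion-free cokernel. Since this map is a morphism of Hodge structures, the theorem on $(1,1)$-classes implies that the induced map of N\'eron--Severi groups is also injective with torsion-free cokernel. The ranks being equal, it is bijective. The restriction of $W\to Y^0$ to $Z$ has the required type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
Put $e=e(T)$. Apply Proposition \ref{pic} to $D=(S')^n\times S^n$, and let $L=k(Z)$. We obtain classes $y_1,\dots,y_n\in H^1(Z,S')$ and $w_1,\dots,w_n\in H^1(Z,S)$, together with a retraction $\Pic Z_s\to\widehat D$ of their joint type.

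Let $g\in H^1(T,S)$ be the class of the torsor (\ref{flasque}). Since $S$ is flasque, $g$ extends to $T^c$ (\cite{flasq}, Theorem 2.2). By Proposition \ref{kahn} the classes $c_i=\langle y_i,g\rangle$ lie in $H^3_\nr(L(T))$, and by Lemma \ref{eM} $c)$ they are annihilated by $e$. Suppose that $\sum a_ic_i$ comes from $H^3(L)$ for some integers $a_i$. As $g$ is trivial at the unit element of $T$, Lemma \ref{const} $b)$ gives $\langle\sum a_iy_i,g\rangle=0$. By Proposition \ref{key} the type of $\sum a_iy_i$ factors through a permutation lattice. Composing it with the component of the retraction that corresponds to $y_i$, we see that multiplication by $a_i$ on $\widehat S^\vee$ factors through a permutation lattice. Hence $e$ divides $a_i$ by Lemma \ref{eM} $b)$. The $c_i$ therefore generate a copy of $(\Z/e)^n$ in $\Hbar(L(T))$.

For the second group, recall that $T(L)/R\cong H^1(L,S)$ (\cite{requ}, Th\'eor\`eme 2). This group is annihilated by $e$. If $\sum a_iw_i$ vanishes in $H^1(L,S)$, then its product with the torsor (\ref{gendual}) vanishes in $H^3(k(Z\times Q))$. Proposition \ref{key}, applied with $S'$ in place of $S$, shows as before that $e$ divides every $a_i$.
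\end{proof}

\begin{cor}\label{corsurf}
A $k$-torus $T$ is retract rational if and only if $\Hbar(L(T))=0$ for the function field $L$ of every smooth projective geometrically integral $k$-surface. This is also equivalent to the triviality of $T(L)/R$ for all such $L$.
\end{cor}

\begin{proof}
If $e(T)=1$, both groups vanish for all $L$, by Proposition \ref{ell} and Lemma \ref{eM} $c)$. If $e(T)>1$, apply Theorem \ref{surf}.
\end{proof}

\begin{remas} In these remarks the field $k$ is again arbitrary.\smallskip

\noindent 1. Both conditions in Theorem \ref{main} are stable birational invariants, so the theorem applies to every variety stably birational to a torus. This includes quasi-split reductive groups, by the Bruhat decomposition. It also includes the quotients $V/A$, where $A$ is a group of multiplicative type and $V$ is a generically free representation: such a quotient is stably birational to the torus $P/A$ for any embedding of $A$ in a quasi-trivial torus $P$.\smallskip

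\noindent 2. Suppose that the unramified Brauer group of $T$ is universally trivial, that is, $\widehat S$ is coflasque. Then $S'$ is flasque, and the torsor (\ref{gendual}) extends to a smooth compactification of $Q$. The class $c$ of Theorem \ref{order} is then unramified over $k$ itself. It gives an element of order $e(T)$ in $\Hbar(k(T\times Q))$.\smallskip

\noindent 3. We do not know whether surfaces can be replaced by curves in Corollary \ref{corsurf}. The proof of Proposition \ref{pic} does not extend to that case, since the N\'eron--Severi group of a curve has rank 1.
\end{remas}

\end{document}
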